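\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\gp}{\gamma^{\mathrm{per}}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
The simultaneous packing and covering constant $\gamma(K)$ of a convex body $K\subset\R^n$ is the least factor by which the members of some translative packing of $K$ must be enlarged in order to cover space. It was introduced by Rogers in 1950, together with its lattice version $\gamma^*(K)$, and Linhart proved in 1978 that $\gamma=\gamma^*$ in the plane. We show that this identity fails in every dimension $n\geq3$. For $n\geq 4$ it fails for centrally symmetric bodies, by a margin independent of $n$. For large $n$ we show that $\gamma$ need not even be approached by periodic packings, and we prove that no algorithm can approximate $\gamma$ for all rational polytopes. Our bodies are perturbations of cubes and of other prisms, and the proofs rely on the stability of tilings by these prisms.
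\end{abstract}

\title[Simultaneous packing and covering]{Stability of tilings and the non-optimality of lattices in simultaneous packing and covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background}
Let $K\subset\R^n$ be a convex body. Following Rogers \cite{Rog}, let $\gamma(K)$ be the infimum of all $r$ for which there is a set $X\subset\R^n$ such that
\begin{align}\label{def}
K+X\ \text{is a packing}\qquad\text{and}\qquad rK+X=\R^n.
\end{align}
Let $\gamma^*(K)$ be the same infimum taken over lattices $X$, and $\gp(K)$ the infimum over \emph{periodic} sets, that is, finite unions of cosets of a lattice. Thus $\gamma\leq\gp\leq\gamma^*$. In the plane the three constants agree.

\begin{thm}[Linhart \cite{Lin}]\label{linhart}
For every convex body $K\subset\R^2$ one has $\gamma(K)=\gamma^*(K)$.
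\end{thm}

For symmetric bodies this was also proved by Zong \cite{Z1}, who later found the largest value of the constant in that class \cite{Z3}. Does Theorem \ref{linhart} extend to higher dimensions? We refer to \cite{Z2,BMP} for the circle of problems to which this question belongs. There is some evidence in its favour. B\"or\"oczky \cite{Bor} proved that $\gamma=\gamma^*=\sqrt{5/3}$ for the ball in $\R^3$. By the theorem of Venkov and McMullen \cite{Ven,McM}, $\gamma(K)=1$ implies $\gamma^*(K)=1$ in every dimension. For symmetric bodies the trivial bound $\gamma\leq2$ is matched by Butler's bound $\gamma^*\leq2+o(1)$ as $n\to\infty$ \cite{But}. More recent work concerns the octahedron \cite{LZ} and infinite-dimensional spaces \cite{Swa,DRSS}. We know of no convex body in the literature for which $\gamma\neq\gamma^*$.

\subsection{Main results}
Our first two theorems show that Linhart's identity holds for all convex bodies in $\R^n$ if and only if $n\leq2$.

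\begin{thm}\label{thm3}
There is a convex polytope $K\subset\R^3$ with $\gamma(K)\leq\gp(K)<\gamma^*(K)$.
\end{thm}

\begin{thm}\label{thm4}
There is an absolute constant $c>0$ such that for every $n\geq4$ some centrally symmetric convex polytope $C\subset\R^n$ satisfies $\gp(C)+c\leq\gamma^*(C)$.
\end{thm}

The optimal packing and covering \emph{densities} of a convex body are always approached by periodic arrangements, since the boundary of a large box has negligible volume. For $\gamma$ this is false.

\begin{thm}\label{thmper}
\begin{enumerate}
\item There is an absolute constant $c>0$ such that for every $n\geq109$ some centrally symmetric convex polytope $C\subset\R^n$ satisfies $\gamma(C)+c\leq\gp(C)$.
\item There is no algorithm which, given $n$, a centrally symmetric rational polytope $C\subset\R^n$ and a rational $\theta>0$, computes $\gamma(C)$ with error at most $\theta$.
\end{enumerate}
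\end{thm}

\begin{remark}\label{cont}
If $K\subset K'\subset\rho K$, then each of the three constants changes by a factor of at most $\rho$ when $K$ is replaced by $K'$. Hence the strict inequalities above hold on open sets of bodies, and in particular for some smooth and strictly convex ones.
\end{remark}

\begin{remark}
The body in Theorem \ref{thm3} is not centrally symmetric, and we do not know whether $\gamma=\gamma^*$ for all symmetric bodies in $\R^3$. We have not tried to optimize $c$ or the number $109$.
\end{remark}

\subsection{Discussion of the proofs}
If $K$ is close to a prism which tiles space, then a set satisfying \eqref{def} with $r$ close to $1$ is locally close to a tiling. The tilings relevant to us consist of vertical columns, each of which can slide freely. Such a tiling is described by a height function with values in $\R/\Z$, and the lattice tilings correspond to homomorphisms. A perturbation of the prism imposes conditions on the heights of neighbouring columns. We choose conditions which can be met, but not by a homomorphism.

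For Theorem \ref{thm3} the prism is a cube. The Minkowski--Haj\'os theorem and compactness reduce the problem to lattices with two free parameters, and three truncated edges impose incompatible inequalities on these.

For Theorems \ref{thm4} and \ref{thmper} we need a stability statement which applies to arbitrary point sets and is uniform in the dimension (Lemma \ref{neighbour}). It allows us to forbid any prescribed arc of height differences across each side facet, by raising a small bump on that facet (Proposition \ref{reduction}). With enough facets one can then imitate any set of Wang tiles.

The combination of Haj\'os's theorem with compactness, and the device of showing that no third translate can enter the gap between two nearly touching ones, were used by Kleinbock, Str\"ombergsson and Yu \cite[\S4]{KSY} in their study of lattice packings of cubes which almost tile. That non-lattice tilings can avoid contacts which no lattice tiling avoids is familiar from the disproof of Keller's conjecture \cite{LS}.

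\subsection*{Notation and conventions}
Lattices have full rank, and $t_+=\max\{t,0\}$. Implied constants are absolute unless stated otherwise; in particular they never depend on the dimension. The notation of Sections \ref{s2}--\ref{s4} is independent of that of Sections \ref{s5}--\ref{s7}.

\section{Some preliminaries for Theorem \ref*{thm3}}\label{s2}

\subsection{The body}
Fix a sufficiently small absolute constant $u>0$, and put $w=u^3$, $\delta=w/30$, $R=1+6u$ and
\begin{align*}
f(z)=16uz(4z-1),\qquad g(t)=\frac{t+w}{30},\qquad k(z)=100\bigl(|z|-\tfrac12\bigr).
\end{align*}
Note that $f\geq-u$, $f(0)=f(\frac14)=0$, $f(\frac38)=f(-\frac18)=3u$, and $g(\eta w)=\delta(1+\eta)$. We will let $\ve\to0^+$ with $u$ fixed. The \emph{depths} of $(x,y,z)\in\R^3$ below the east, west, north and south sides of the cube $[-\frac12,\frac12]^3$ are
\begin{align*}
E=\frac{\frac12-x}{\ve},\qquad W=\frac{\frac12+x}{\ve},\qquad N=\frac{\frac12-y}{\ve},\qquad S=\frac{\frac12+y}{\ve}.
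\end{align*}
The \emph{excess} of a depth $D$ is $\hat D=(D-R-k(z))/\delta$. Let $K=K_\ve$ be the set of points with $|z|\leq\frac12$ which satisfy
\begin{gather}
E,N\geq f(z),\qquad W,S\geq f(-z);\label{K1}\\
E+N\geq12u-3\delta,\qquad W+S\geq9u+z_+/30;\label{K2}\\
\begin{aligned}
W+\ve N&\geq g(-z-\tfrac14),&\qquad S+\ve E&\geq2g(z+\tfrac14),\\
E+\ve S&\geq g(\tfrac14-z),& N+\ve W&\geq g(z-\tfrac14),\\
E+\ve N&\geq g(z-\tfrac14),& S+\ve W&\geq g(-z-\tfrac14);
\end{aligned}\label{K3}\\
\hat E,\hat W,\hat N,\hat S\geq-4,\qquad 3\hat E+2\hat N\geq-6,\qquad \hat W+\hat S\geq-2,\qquad \hat W+\hat N\geq-2.\label{K4}
\end{gather}
Then $K_\ve$ is convex and tends to the cube as $\ve\to0$. The right-hand sides in \eqref{K1}--\eqref{K3} are less than $\frac1{10}$. Hence each inequality in \eqref{K3} matters only within distance $\frac14$ of one vertical edge. The inequalities \eqref{K4} matter only when $|z|>\frac25$.

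By Remark \ref{cont}, Theorem \ref{thm3} follows from the next statement.

\begin{thm}\label{aux}
There is an absolute constant $B>0$ such that for all small $\ve$,
\begin{align*}
\gp(K_\ve)\leq1+(1+Bu\delta)\ve\qquad\text{and}\qquad\gamma^*(K_\ve)\geq1+(1+2Bu\delta)\ve.
\end{align*}
\end{thm}

\subsection{Neighbouring translates}
Let $r=1+\lambda\ve$. By the depths and the height of a point $\xi$ in the translate $rK+v$ we mean those of $(\xi-v)/r$. If $v_1=1-\ve a$, we call $a$ the \emph{$x$-overlap} of $v$ and of $-v$. The $y$-overlap is defined likewise. The depth $E$ of a point in $rK$ and its depth $W'$ in $rK+v$ then satisfy
\begin{align}\label{overlap}
E+W'=(\lambda+a)/r,
\end{align}
and similarly for $N$ and $S'$. Taking $\lambda=0$ gives the relation for $K$ itself.

\section{Proof of the upper bound}\label{s3}

Let $a=6u+O(u\delta)$ be the smallest of the four numbers $2f(h/2)$ with $h\in\{\frac34\pm w,-\frac14\pm w\}$. Put $p=13u$, $q=8u-3\delta$ and
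\begin{align*}
b_1=\bigl(1-\ve a,\,-\ve(q-a)\bigr),\qquad b_2=\bigl(-\ve(p-a),\,1-\ve a\bigr).
\end{align*}
Let $X$ consist of the points $(ib_1+jb_2,z)$ with $i,j\in\Z$, where $z\in\frac34(i+j)+\Z$ if $i+j$ is even and $z\in\frac34(i+j)+w+\Z$ if $i+j$ is odd. This set is periodic.

\begin{lem}
$K+X$ is a packing.
\end{lem}
\begin{proof}
Only neighbouring columns need be considered. Suppose two translates, differing by $(b,h)$, have a common interior point, of height $z$ in the first. If $b=b_1$, then \eqref{K1} and convexity give $a=E+W'>f(z)+f(h-z)\geq2f(h/2)\geq a$. The case $b=b_2$ is the same. If $b=b_1+b_2$, the overlaps are $p$ and $q$, and \eqref{K2} gives $p+q>21u-3\delta$. If $b=b_1-b_2$, then $h=0$ and the $x$-overlap is $2a-p<0$, whereas $f(z)+f(-z)\geq0$. Each case is contradictory.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{aux}]
Let $\lambda=1+Bu\delta$; we show that $rK+X=\R^3$ if $B$ is large. Let $\xi\in\R^3$. The parallelogram $[-\frac12,\frac12]b_1+[-\frac12,\frac12]b_2$ lies within $O(u\ve)$ of the unit square. Hence in some translate, which we call the central one, $\xi$ has height $|z|\leq\frac12$ and all four depths at least $\frac25$. There $\xi$ satisfies \eqref{K1}--\eqref{K3}. It also satisfies \eqref{K4} unless $t:=\frac12-|z|\leq\frac1{100}$, which we now assume. Suppose that $\xi$ lies in no other translate; we will deduce \eqref{K4}.

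Let $\eta=1$ if the central column has $i+j$ even, and $\eta=-1$ otherwise. Up to an error $t+O(\ve)$, the point $\xi$ has height $-\frac14-\eta w$ in a translate from each of the east and north columns, and height $\frac14-\eta w$ in a translate from each of the west and south columns. In the east translate, \eqref{overlap} gives
\begin{align*}
W'\geq-\delta\hat E+100t+(B-O(1))u\delta,
\end{align*}
and the other three depths are at least $\frac25-O(u)$. If $\hat E\leq-(1+\eta)$, then all of \eqref{K1}--\eqref{K4} hold in that translate, since the lower bounds for $W'$ in \eqref{K1} and \eqref{K3} are at most $\delta(1+\eta)+t+O(u\delta)$. Thus $\hat E>-(1+\eta)$. The same argument on the other three sides shows that all four excesses exceed $-4$. Using the three rows of \eqref{K3} in turn, it gives more precisely
\begin{align*}
\hat E&>-(1+\eta),&\hat N&>-2(1-\eta)&&\text{if $\xi$ is in the north-east quarter},\\
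\hat W&>-(1+\eta),&\hat S&>-(1-\eta)&&\text{if $\xi$ is in the south-west quarter},\\
\hat W&>-(1-\eta),&\hat N&>-(1+\eta)&&\text{if $\xi$ is in the north-west quarter}.
\end{align*}
Each of the last three inequalities in \eqref{K4} is trivial outside its own quarter. So \eqref{K4} holds, except possibly when $\eta=-1$, $\hat E>0$, $\hat N>-4$ and $3\hat E+2\hat N<-6$.

In that case $\hat E+\hat N<-3$, $\hat E<1$ and $\hat N<0$. The north-east column contains a translate in which $\xi$ has height at most $t+O(\ve)$ in absolute value, and in it \eqref{overlap} gives
\begin{align*}
W',S'\geq u+100t,\qquad W'+S'\geq2+p+q-(2R-3\delta-200t)=9u+200t.
\end{align*}
Hence $\xi$ lies in that translate, contrary to our assumption.
\end{proof}

\section{Proof of the lower bound}\label{s4}

Let $\lambda=1+2Bu\delta$. Suppose that for a sequence $\ve\to0$ there are lattices $\Lambda_\ve$ such that $K+\Lambda_\ve$ is a packing and $rK+\Lambda_\ve=\R^3$. By Mahler's compactness theorem we may assume that $\Lambda_\ve$ converges to a lattice $\Lambda$, which gives a tiling by unit cubes. By the overlaps of $v\in\Lambda$, and the translate at $v$, we mean those of the corresponding vector of $\Lambda_\ve$. We use the Minkowski--Haj\'os theorem \cite{Haj}: \emph{every lattice which tiles $\R^n$ by the unit cube contains a standard basis vector}.

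\subsection{The limit lattice}

\begin{lem}\label{limit}
$\Lambda$ has a basis $(0,0,1)$, $(1,0,h_1)$, $(0,1,h_2)$ with $h_j=\frac34+O(u^2)$. Moreover, the overlaps across the side facets, that is, the $x$-overlaps of $(1,0,h_1)$, $(1,0,h_1-1)$ and the $y$-overlaps of $(0,1,h_2)$, $(0,1,h_2-1)$, are at most $6u+O(u|h_j-\frac34|)+o(1)$, with $j=1,2$ respectively.
\end{lem}
\begin{proof}
Put $F=\max\{f,R-4\delta+k\}$. Let $v=(1,v_2,v_3)\in\Lambda$ with $|v_2|,|v_3|<1$, let $a_v$ be its $x$-overlap, and let $h\in[0,1)$ be congruent to $v_3$ modulo $1$. Everything we say about $v$ applies equally to vectors $(v_1,1,v_3)$.

Take a point of height $z$ in the relative interior of the rectangle common to the cubes at $0$ and $v$. A fixed neighbourhood of it meets only these two translates of $rK$, so they have a common point near it. By \eqref{K1}, \eqref{K4} and \eqref{overlap}, $\lambda+a_v\geq F(z)+F(v_3-z)-o(1)$. Taking $z$ close to $\frac12$ if $v_3\geq0$, and to $-\frac12$ otherwise, we get
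\begin{align}\label{cov}
a_v\geq6u+F(h-\tfrac12)-O(\delta).
\end{align}
The packing condition at the midpoint of the two centres gives
\begin{align}\label{pack}
a_v\leq o(1)+\begin{cases}
2F(v_3/2)&\text{if }|v_2|\leq\frac12,\\
\frac15&\text{if }v_3=O(u^2),\\
O(u^2)&\text{if }v_3=\frac12+O(u^2).
\end{cases}
\end{align}
Indeed, in the first case \eqref{K3} plays no role at the midpoint. In the third, the lower bounds in \eqref{K1} and \eqref{K3} for $E,N$ at height $v_3/2$, and for $W,S$ at height $-v_3/2$, are all $O(u^2)$. Comparing with \eqref{cov}, we see that the second and third cases cannot occur.

In particular $\Lambda$ contains neither $(1,0,0)$ nor $(0,1,0)$, so it contains $(0,0,1)$. If $|v_2|\leq\frac12$, we may therefore take $v_3=h$ when $h\leq\frac34$ and $v_3=h-1$ otherwise. Then $F(v_3/2)=f(v_3/2)$, and \eqref{cov} and \eqref{pack} give
\begin{align*}
O(\delta)\geq6u+f(h-\tfrac12)-2f(v_3/2)=\begin{cases}32u(1-h)^2-2u&\text{if }h\leq\frac34,\\ 32uh^2-18u&\text{if }h>\frac34.\end{cases}
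\end{align*}
Thus $h=\frac34+O(u^2)$.

The projection of $\Lambda$ to the $(x,y)$-plane tiles by unit squares. Up to interchanging $x$ and $y$, it has a basis $(0,1),(1,s)$ with $|s|\leq\frac12$, and both vectors lift to height $\frac34+O(u^2)$. If $s>0$, then $\Lambda$ contains a vector $(1,s-1,O(u^2))$. If $s<0$, it contains a vector $(1,s+1,\frac12+O(u^2))$. Both have been excluded, so $s=0$. The last assertion is the first case of \eqref{pack}.
\end{proof}

\subsection{Three test points}
Write $h_j=\frac34+\eta_jw$, and put
\begin{align}\label{rho}
\rho=B'u(1+|\eta_1|+|\eta_2|),
\end{align}
with $B'$ a large absolute constant.

\begin{lem}\label{test}
Let $\alpha=-(1+\eta_1)_+$, $\beta=-2(1-\eta_2)_+$ and $\mu=-3-(-\eta_1-\eta_2)_+$. Then
\begin{align}
3\alpha+2\max\{\beta,\mu-\alpha\}&\geq-6-5\rho,\label{NE}\\
(1-\eta_1)_++(1+\eta_2)_+&\leq2+2\rho,\label{SW}\\
(1+\eta_1)_++(1+\eta_2)_+&\leq2+2\rho.\label{NW}
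\end{align}
\end{lem}
\begin{proof}
Consider three points whose heights in $rK$ are $\pm(\frac12-u\delta)$, and whose excesses are as follows:
\begin{align*}
&\text{(i) at the top:}&\hat E&=\alpha+\rho,&\hat N&=\max\{\beta,\mu-\alpha\}+\rho;\\
&\text{(ii) at the bottom:}&\hat W&=-(1-\eta_1)_++\rho,&\hat S&=-(1+\eta_2)_++\rho;\\
&\text{(iii) at the top if and only if $h_2\geq h_1$:}&\hat W&=-(1+\eta_1)_++\rho,&\hat N&=-(1+\eta_2)_++\rho.
\end{align*}
The corresponding depths are all $R+O(u^2)$. We show that these points lie in no translate other than $rK$. They must then satisfy \eqref{K4}, which is the assertion.

For each point only three other translates need be considered: two side neighbours and one diagonal neighbour. Up to $O(u\delta)$, the heights of our points in the east, north, west and south neighbours are
\begin{align*}
-\tfrac14-\eta_1w,\qquad-\tfrac14-\eta_2w,\qquad\tfrac14+\eta_1w,\qquad\tfrac14+\eta_2w.
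\end{align*}
If (i) lay in the east neighbour, then \eqref{K1} and \eqref{K3} would give $W'\geq\delta(1+\eta_1)_+-O(u\delta(1+|\eta_1|))$. By \eqref{overlap} and Lemma \ref{limit} this means $\hat E\leq\alpha+O(u(1+|\eta_1|))$, which is false for large $B'$. The other five inequalities in \eqref{K3} exclude the other five side neighbours in the same way.

Let $p,q$ be the overlaps of $v=(1,1,h_1+h_2-1)$. At height $v_3/2=\frac14+O(u^2)$, near their common edge, the translates of $K$ at $0$ and $v$ are cut out by the inequalities $E+N\geq12u-3\delta$ and $W'+S'\geq9u$, together with lower bounds $O(u^2)$ on the individual depths. As their interiors are disjoint,
\begin{align}\label{pq}
\min\{p,q\}\leq u\qquad\text{or}\qquad p+q\leq21u-3\delta.
\end{align}
The diagonal neighbours for (i) and (ii) are at $v$ and $-v$. In the first case of \eqref{pq}, one depth of the point in that neighbour is at most $\lambda+u-R+O(u^2)<-u$, violating \eqref{K1}. Consider the second case. For (ii) we get $E'+N'\leq9u+O(u^2)$, violating \eqref{K2}. The point (i) has height $-(\eta_1+\eta_2)w+O(u\delta)$ in its diagonal neighbour, so \eqref{K2} would give $\hat E+\hat N\leq\mu+O(u)$, which is false.

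The diagonal neighbour for (iii) is at $(-1,1,h_2-h_1)$. By the packing condition at height $0$, one of its overlaps is at most $\frac15$. So one depth of (iii) in it is at most $\frac15$. But the height of (iii) in it is $\pm\frac12+O(u^2)$, so \eqref{K4} fails there.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{aux}]
By \eqref{SW} and \eqref{NW},
\begin{align}\label{pins}
\eta_2+|\eta_1|\leq2\rho.
\end{align}
Also $\alpha\leq-1-\eta_1$, $\beta\leq-2+2\eta_2$ and $\mu\leq-3+\frac12(\eta_1+\eta_2)$. Hence
\begin{align*}
3\alpha+2\beta\leq-7+\eta_2+6\rho\qquad\text{and}\qquad\alpha+2\mu\leq-7+\eta_2,
\end{align*}
so that \eqref{NE} yields $\eta_2\geq1-11\rho$. Together with \eqref{pins} this gives $1+|\eta_1|+|\eta_2|=O(\rho)$. By \eqref{rho} we obtain $\rho=O(u\rho)$, which is impossible for small $u$. This completes the proofs of Theorems \ref{aux} and \ref{thm3}.
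\end{proof}

\section{Some preliminaries for Theorems \ref*{thm4} and \ref*{thmper}}\label{s5}

\subsection{The base of the prism}
Let $m=n-1\geq3$. If $m=3$, let $V=\{\pm2e_i,(\pm1,\pm1,\pm1)\}$. If $m\geq4$, let $V=\{\pm e_i\pm e_j:i\neq j\}$. The lattice $L$ generated by $V$ is the body-centred cubic lattice or $D_m$, and $V$ is the set of facet vectors of its Voronoi cell $P$ \cite[Ch.\ 21]{CS}. Put
\begin{align*}
\ell_v(x)=\frac{\langle v,x\rangle}{\langle v,v\rangle},\qquad|x|=\max_{v\in V}\ell_v(x).
\end{align*}
Then $P=\{|x|\leq\frac12\}$, and its facet $F_v=P\cap(P+v)$ is symmetric about $v/2$. We call $v,w\in V$ \emph{adjacent} if $F_v\cap F_w$ has dimension $m-2$.

\begin{lem}\label{base}
\begin{enumerate}
\item $\ell_u(v)\leq\frac23$ for distinct $u,v\in V$.
\item If $v,w$ are adjacent, then $(\ell_w-\ell_v)(x)\leq\frac43|x|$ for all $x$. Moreover there is $q_{vw}\in F_v\cap F_w$ with $\ell_u(q_{vw})\leq\frac38$ for all $u\neq v,w$.
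\item If $t\in L\smallsetminus(V\cup\{0\})$, then either $|t|\geq\frac43$, or $\ell_v(t)=1$ for two different $v\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is immediate. For (2), let first $m\geq4$. If $\langle v,w\rangle<0$, then $v+w\in V\cup\{0\}$ and $F_v\cap F_w=\varnothing$. If $\langle v,w\rangle=0$, then $v+w=v'+w'$ with $v',w'\in V$ outside the span of $v,w$, so $F_v\cap F_w\subset F_{v'}$ has dimension less than $m-2$. Hence adjacent vectors have $\langle v,w\rangle=1$. Then $\ell_w-\ell_v=\ell_{w-v}$, and we take $q_{vw}=(v+w)/3$.

For $m=3$ we may assume that $v=(1,1,1)$ and that $w=(1,1,-1)$ or $w=2e_1$. Then $\ell_v-\ell_w$ equals $\frac43\ell_{2e_3}$ or $\ell_{(-1,1,1)}+\frac13\ell_{2e_1}$, and we take $q_{vw}=(\frac34,\frac34,0)$ or $(1,\frac14,\frac14)$, respectively.

For (3), note that $|t|\geq1$ and $|t|\in\frac12\Z\cup\frac13\Z$. If $|t|=1$ is attained by a single $\ell_v$, then $t/2$ lies in $P+t$ and in the relative interior of $F_v$, which forces $t=v$.
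\end{proof}

Let $|\cdot|_v$ be the norm on $v^\perp$ with unit ball $F_v-v/2$. This ball lies in $P$, so $|e|\leq|e|_v$. Explicitly, $|e|_v=\max_{u\neq v}2\ell_u(e)/(1-\ell_u(v))$. Hence Lemma \ref{base}(1) gives
\begin{align}\label{gauge}
\max_{u\neq v}\ell_u\bigl(\tfrac v2+e\bigr)\ \begin{cases}\leq\frac12-\frac16(1-|e|_v)&\text{if }|e|_v\leq1,\\[2pt] \geq\frac12+\frac16(|e|_v-1)&\text{if }|e|_v\geq1.\end{cases}
\end{align}

\subsection{Stability of tilings by the prism}
We write points of $\R^n$ as $(x,z)$ with $x\in\R^m$, and put $\|(x,z)\|=\max\{|x|,|z|\}$. This norm is the maximum of the linear forms in $\Phi=\{\ell_v:v\in V\}\cup\{\pm z\}$. Let $\ve>0$ be smaller than a suitable absolute constant. We say that $a$ \emph{covers} $\xi$ if $\|\xi-a\|\leq\frac12+\ve$. A set $X\subset\R^n$ is an \emph{$\ve$-tiling} if its points cover all of $\R^n$ and have mutual distances at least $1-\ve$.

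\begin{lem}\label{third}
Let $X$ be an $\ve$-tiling, let $a,b\in X$, and let $v,w\in V$ be equal or adjacent. Suppose that $\|\xi-a\|,\|b-\xi\|\leq\frac35$, and that for $\varphi\in\Phi$,
\begin{align*}
\varphi(\xi-a)<\tfrac12-2\ve\ \text{ unless }\varphi=\ell_w,\qquad\varphi(b-\xi)<\tfrac12-2\ve\ \text{ unless }\varphi=\ell_v.
\end{align*}
Then no point of $X\smallsetminus\{a,b\}$ covers $\xi$.
\end{lem}
\begin{proof}
Suppose $c$ does. Some $\varphi\in\Phi$ has $\varphi(c-a)\geq1-\ve$. Then $\varphi(\xi-a)\geq\frac12-2\ve$, so $\varphi=\ell_w$ and $\ell_w(c-\xi)\geq\frac25-\ve$. Considering $b-c$ gives $\ell_v(\xi-c)\geq\frac25-\ve$ in the same way. Adding these and using Lemma \ref{base}(2), we get $\frac45-2\ve\leq\frac43(\frac12+\ve)$, which is false.
\end{proof}

\begin{lem}\label{neighbour}
Let $X$ be an $\ve$-tiling, $a\in X$, $v\in V$ and $|\zeta|\leq\frac12-6\ve$. Then there is $b\in X$ with $b-a=(v+O(\ve),y)$ and $|y-\zeta|\leq\frac12+\ve$.
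\end{lem}
\begin{proof}
We may assume $a=0$. The point $((\frac12+2\ve)v,\zeta)$ is covered by some $b=(x,y)\neq0$. The only form in $\Phi$ which is at least $\frac12-2\ve$ at this point is $\ell_v$. Hence, as in the previous proof, $1-\ve\leq\ell_v(x)\leq1+3\ve$. Write $x=\ell_v(x)v+d$ and $s=|d|_v$. Since $|v/2+d|\leq\frac12+O(\ve)$, \eqref{gauge} gives $s\leq\frac32$. We must show that $s=O(\ve)$.

Assume $s>0$. The point $v/2+d/s$ lies in $F_v\cap F_w$ for some $w$ adjacent to $v$. Put
\begin{align*}
q=\tfrac v2+e=\bigl(1-\tfrac s{12}\bigr)\bigl(\tfrac v2+\tfrac ds\bigr)+\tfrac s{12}\,q_{vw}\in F_v\cap F_w.
\end{align*}
Then $\ell_u(q)\leq\frac12-\frac s{96}$ for $u\neq v,w$. Also $|d-e|_v\leq|1-s|+\frac s6\leq1-\frac s6$. As $x-q=v/2+(d-e)+O(\ve)$, \eqref{gauge} gives $\ell_u(x-q)\leq\frac12-\frac s{36}+O(\ve)$ for $u\neq v$.

Now let $\xi=(q+15\ve(w-v),y/2)$. By Lemma \ref{base}(1), $\ell_w(\xi)\geq\frac12+5\ve$ and $\ell_v(\xi)\leq\frac12-5\ve$, so that $\ell_v(b-\xi)\geq\frac12+4\ve$. Thus neither $0$ nor $b$ covers $\xi$. Moreover $|y|/2<\frac12-2\ve$. If $s/\ve$ exceeded a large absolute constant, Lemma \ref{third} would show that no other point of $X$ covers $\xi$ either.
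\end{proof}

\section{Proof of Theorem \ref*{thm4}}\label{s6}

Let $0<\eta\leq\frac1{20}$. An \emph{$\eta$-system} is a family $(I_v)_{v\in V}$ of closed, possibly empty, subintervals of $[-1+\eta,1-\eta]$ such that $I_{-v}=-I_v$ and some $I_v$ contains $0$. Let $c_0$ be a sufficiently small rational absolute constant, and put
\begin{align*}
\ve=c_0\eta^2,\qquad\kappa=\frac{\ve\eta}4,\qquad\gamma_1=\Bigl(1-\kappa+\frac{\kappa\eta}2\Bigr)^{-1},\qquad\gamma_2=\Bigl(1-\kappa+\frac{\kappa\eta}4\Bigr)^{-1}.
\end{align*}
Thus $\gamma_2-\gamma_1\geq c_0\eta^4/16$. Given a norm $\|\cdot\|_C$ with unit ball $C$, call $X$ \emph{$r$-good} if every point of $\R^n$ is within distance $\frac12$ of $X$ and distinct points of $X$ are at distance at least $1/r$. Up to scaling, this is \eqref{def}. Let $L_6$ be the set of sums of at most six elements of $V$.

\begin{prop}\label{reduction}
For every $\eta$-system there is a symmetric polytope $C\subset\R^n$, given by \eqref{norm} below, with the following properties.
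\begin{enumerate}
\item If $z:L\to\R$ satisfies $\dist(z(t+v)-z(t),I_v+\Z)\geq\eta$ for all $t\in L$ and $v\in V$, then $X_z=\{(t,z(t)+j):t\in L,\ j\in\Z\}$ is $\gamma_1$-good.
\item Let $X$ be $\gamma_2$-good and $a\in X$. Then $X$ is an $\ve$-tiling and contains points $a\pm(0,1)+O(\ve)$. It also contains points $b_t=a+(t+O(\ve),z(t))$, $t\in L_6$, with $b_0=a$, $|z(t)|\leq\frac23$ and
\begin{align}\label{avoid}
z(t+v)-z(t)\notin I_v+\Z\qquad\text{whenever }v\in V\text{ and }t,t+v\in L_6.
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm4} assuming Proposition \ref{reduction}]
If $m=3$, let $s_i=2e_i$ $(i=1,2,3)$, $f=(1,1,1)$ and $\chi(t)=t_1$. If $m\geq4$, let $s_1,\ldots,s_4$ be $e_1+e_2$, $e_1-e_2$, $e_3+e_4$, $e_3-e_4$, and let $f=e_1+e_3$ and $\chi(t)=t_1+t_2$. In both cases
\begin{align}\label{relations}
2f=\sum s_i\qquad\text{and}\qquad f':=f-s_1\in V.
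\end{align}
Moreover $\chi$ is even at each $s_i$, and odd at $f$ and $f'$. Take $\eta=\frac1{20}$ and
\begin{align*}
I_{s_i}=[\eta,1-\eta],\qquad I_f=[-\tfrac15,\tfrac15],\qquad I_{f'}=[\tfrac3{10},\tfrac7{10}].
\end{align*}
The opposite vectors get the opposite intervals, and all other $I_v$ are empty.

Let $z(t)$ be $0$ or $\frac14$ according as $\chi(t)$ is even or odd. Its increments are $0$ along $s_i$ and $\pm\frac14$ along $f$ and $f'$. So Proposition \ref{reduction}(1) applies, and as $X_z$ is periodic, $\gp(C)\leq\gamma_1$.

Suppose that a lattice $X$ is $\gamma_2$-good, and apply Proposition \ref{reduction}(2) with $a=0$. Any vector $(O(\ve),y)\in X$ with $y=O(1)$ has $y\in\Z+O(\ve)$: subtracting a multiple of the lattice vector $(0,1)+O(\ve)$ leaves a vector of norm less than $1-\ve$, which must vanish. By \eqref{relations} this applies to $2b_f-\sum b_{s_i}$ and to $b_{f'}-b_f+b_{s_1}$. Now \eqref{avoid} gives $\dist(z(s_i),\Z)<\eta$, so modulo $1$ the number $z(f)$ is within $2\eta+O(\ve)$ of $0$ or of $\frac12$. In the first case $z(f)\in I_f+\Z$. In the second, $z(f')$ is within $3\eta+O(\ve)$ of $\frac12$, and so lies in $I_{f'}+\Z$. Both contradict \eqref{avoid}. Hence $\gamma^*(C)\geq\gamma_2$.
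\end{proof}

The rest of this section contains the proof of Proposition \ref{reduction}.

\subsection{The polytope}
If $I_v$ is empty, put $h_v=0$. If $I_v=[\alpha,\beta]$, put
\begin{align*}
h_v=\min\Bigl\{\frac{\ell_v-z}{1-\beta},\ \frac{\ell_v+z}{1+\alpha},\ \min_{w\neq v}3(\ell_v-\ell_w)\Bigr\},
\end{align*}
a function of $(x,z)\in\R^n$. Define
\begin{align}\label{norm}
\|\cdot\|_C=\max\Bigl\{|z|,\ \max_{v\in V}(\ell_v-\kappa h_v)\Bigr\}.
\end{align}
Each $\ell_v-\kappa h_v$ is a maximum of forms $(1-\tau)\ell_v+\tau\varphi$ with $\varphi\in\Phi$ and $0\leq\tau\leq\ve/4$. The set of all these forms is symmetric, because $I_{-v}=-I_v$. So \eqref{norm} is a norm whose unit ball $C$ is a polytope, and
\begin{align}\label{compare}
(1-\ve/2)\|\cdot\|\leq\|\cdot\|_C\leq\|\cdot\|.
\end{align}
By Lemma \ref{base}(1),
\begin{align}\label{bump}
h_v(v,y)\geq1\ \text{ if }y\in I_v,\qquad h_v(v,y)\leq1-\eta/2\ \text{ if }\dist(y,I_v)\geq\eta.
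\end{align}

\begin{proof}[Proof of Proposition \ref{reduction}(1)]
The translates of $P\times[-\frac12,\frac12]$ by $X_z$ tile $\R^n$, so the covering condition follows from \eqref{compare}. Let $(t,y)\neq0$ be a difference of two points of $X_z$. If $t=0$, then $|y|\geq1$. If $t\in V$, then $\|(t,y)\|_C\geq1/\gamma_1$ by \eqref{bump}. Otherwise Lemma \ref{base}(3) applies: either $|t|\geq\frac43$, or there is $v$ with $\ell_v(t)=1$ and $h_v(t,y)\leq0$. In both cases $\|(t,y)\|_C\geq1$.
\end{proof}

\subsection{Forbidden differences}
Let $X$ be $\gamma_2$-good. By \eqref{compare} it is an $\ve$-tiling.

\begin{lem}\label{forbidden}
Fix $M>0$, and let $c_0$ be small enough in terms of $M$. Then there are no $a,b\in X$, $v\in V$ and $y\in I_v$ with $\|b-a-(v,y)\|\leq M\ve$.
\end{lem}
\begin{proof}
Suppose there are, with $a=0$. Implied constants may here depend on $M$. Choose $e\in v^\perp$ with $|e|_v=1$, and put
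\begin{align*}
\xi=\bigl(\tfrac12\ell_v(b)\,v+(1-M'\ve)e,\ \tfrac y2\bigr).
\end{align*}
Then $\xi$ and $b-\xi$ are within $O(\ve)$ of the points $(v/2\pm(1-M'\ve)e,\,y/2)$, uniformly in $M'$. By \eqref{gauge} and $|y|\leq1-\eta$, we can fix $M'=O(1)$ so that Lemma \ref{third} applies with $w=v$. As $X$ is $\gamma_2$-good, one of $\xi$ and $b-\xi$ therefore has $C$-norm at most $\frac12$.

At both of these points $\ell_v=\frac12\ell_v(b)$. At both, $h_v\leq O(\ve)$, since each of $v/2\pm e$ lies in a second facet of $P$. Hence $\ell_v(b)\leq1+O(\kappa\ve)$. On the other hand $h_v(b)\geq1-O(\ve/\eta)$ by \eqref{bump}, and so
\begin{align*}
(\ell_v-\kappa h_v)(b)\leq1-\kappa+O(c_0\kappa\eta)<1/\gamma_2.
\end{align*}
The remaining terms in \eqref{norm} are at most $1-\eta+O(\ve)$ at $b$. Thus $\|b\|_C<1/\gamma_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}(2)]
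We use Lemma \ref{forbidden} only with absolute values of $M$. Choose $v$ with $0\in I_v$. Lemma \ref{neighbour} with $\zeta=\frac12-6\ve$ gives $b\in X$ with $b-a=(v+O(\ve),y)$ and $-7\ve\leq y\leq1-5\ve$. By Lemma \ref{forbidden}, $y>8\ve$. We may thus apply Lemma \ref{neighbour} at $b$, with $-v$ and $\zeta=\frac12+2\ve-y$. This gives $a'\in X$ with $a'-a=(O(\ve),y')$ and $\ve\leq y'\leq1+3\ve$. As $a'\neq a$, we must have $y'\geq1-\ve$. So $a'=a+(0,1)+O(\ve)$. Reversing the sign of the height in this argument gives a point $a-(0,1)+O(\ve)$.

For $t\in L_6$, at most six applications of Lemma \ref{neighbour}, followed by a bounded number of these vertical steps, produce $b_t$. Suppose that $y=z(t+v)-z(t)+j\in I_v$ with $j\in\Z$. Then $|j|\leq2$, and $|j|$ vertical steps from $b_{t+v}$ lead to a point $b_t+(v,y)+O(\ve)$ of $X$. This contradicts Lemma \ref{forbidden}.
\end{proof}

\section{Proof of Theorem \ref*{thmper}}\label{s7}

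A \emph{Wang set} is a finite set $T$ of unit squares with coloured edges. A \emph{$T$-tiling} is a map $\Z^2\to T$ for which abutting edges have equal colours. Here a function on $\Z^2$ is called periodic if it is invariant under a subgroup of finite index. We use two known results. It is undecidable whether a Wang set admits a tiling (Berger \cite{Ber}). There is a Wang set of $11$ tiles which admits a tiling but no periodic one (Jeandel and Rao \cite{JR}).

\subsection{Wang tilings as height functions}
Let $T$ have $k$ tiles, and number the elements of $T\times\Z/5\Z$ from $1$ to $5k$. Let $A=\{d\in\Z^2:0<|d_1|+|d_2|\leq2\}$. For $d\in A$, call a pair $(i,j)$ \emph{$d$-admissible} if the residue of $j$ exceeds that of $i$ by $d_1+2d_2$ and if, when $d$ is a unit vector, the tile of $j$ matches the tile of $i$ in direction $d$. Since $d_1+2d_2\not\equiv0\pmod5$, admissible pairs have $i\neq j$. Put
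\begin{align*}
S_d=\{4^j-4^i:(i,j)\text{ is $d$-admissible}\}.
\end{align*}
Then $S_{-d}=-S_d$, $0\notin S_d$ and $\#S_d\leq5k^2$.

\begin{lem}\label{wang}
There is a $T$-tiling if and only if there is $Z:\Z^2\to\Z$ with
\begin{align}\label{incr}
Z(p+d)-Z(p)\in S_d\qquad(p\in\Z^2,\ d\in A).
\end{align}
If these increments are periodic in $p$, then there is a periodic $T$-tiling.
\end{lem}
\begin{proof}
Given a tiling, let $Z(p)=4^i$, where $i$ numbers the tile at $p$ together with the residue $p_1+2p_2$.

Conversely, assume \eqref{incr}. Join $p$ and $q$ if $q-p\in A$. For such a pair we can write $Z(q)-Z(p)=4^{\omega(q,p)}-4^{\omega(p,q)}$ with uniquely determined, distinct exponents. Sum these relations around a triangle $pqr$. A sum of three powers of $4$ determines its exponents, so the three positive terms match the three negative ones, and no term is matched with the term from its own edge. Hence the triangle is of exactly one of two types. It is \emph{direct} if on it $\omega$ depends only on its first argument, and \emph{reverse} if $\omega$ depends only on its second argument.

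Two triangles $pqr$ and $pqr'$ with $r,r'$ joined have the same type. Otherwise, say $pqr$ is direct and $pqr'$ is reverse. Let $i=\omega(p,q)$ and $j=\omega(q,p)$. Then $Z(r)-Z(p)=4^l-4^i$ and $Z(r')-Z(p)=4^j-4^{l'}$ with $l,l'\notin\{i,j\}$. This gives
\begin{align*}
4^l+4^{l'}+4^{\omega(r',r)}=4^i+4^j+4^{\omega(r,r')},
\end{align*}
which is impossible as $i\neq j$.

So all triangles in a clique have the same type. Each cross $\{p,p\pm(1,0),p\pm(0,1)\}$ is a clique, as is each unit square, and a cross shares a triangle with each unit square having a vertex at its centre. Hence all crosses have the same type. Replacing $Z(p)$ by $-Z(-p)$ preserves \eqref{incr} and interchanges the types, so we may assume that they are direct. Then $\tau(p)=\omega(p,p+d)$ is independent of the unit vector $d$, and $(\tau(p),\tau(p+d))$ is $d$-admissible. This defines a $T$-tiling, which is periodic if the increments of $Z$ are.
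\end{proof}

\subsection{The system of intervals}
We may assume that all $S_d$ are nonempty, as otherwise there is visibly no tiling. Let $m\geq6$ be such that $\binom{\lfloor m/3\rfloor}2\geq5k^2$. For $k=11$ this holds whenever $m\geq108$. Split $\{1,\ldots,m\}$ into classes $J_0,J_1,J_2$ of size at least $\lfloor m/3\rfloor$. Let $\pi:\Z^m\to\Z^2$ send $e_i$ to $(0,0)$, $(1,0)$ or $(0,1)$ according as $i$ lies in $J_0$, $J_1$ or $J_2$. Every $d\in A$ has at least $5k^2$ preimages in $V$. Put $V_0=V\cap\ker\pi$, fix $i_\nu\in J_\nu$, and let
\begin{align*}
\iota(d)=d_1(e_{i_1}-e_{i_0})+d_2(e_{i_2}-e_{i_0}).
\end{align*}
We note that
\begin{align}\label{four}
\text{if $v\in V$ and $\pi(v)=d$, then $v-\iota(d)$ is a sum of at most four elements of $V_0$.}
\end{align}
Indeed, two elements of $V_0$ suffice to replace the two indices of $v$ by the representatives $i_\nu$. The resulting vector differs from $\iota(d)$ by $0$ or $\pm2e_{i_0}$.

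Let $M=20\cdot4^{5k}$ and $\eta=1/(20M)$. For one vector $v$ from each opposite pair in $V_0$, put $I_v=[\eta,1-\eta]$. For one $d$ from each opposite pair in $A$, consider the set of points of $\R/\Z$ at distance at least $\eta$ from $S_d/M$. It consists of $\#S_d$ closed arcs, each of length at most $1-2\eta$. Lift these to intervals with centres in $[-\frac12,\frac12]$, and assign them to distinct vectors $v\in V$ with $\pi(v)=d$. Opposite vectors get opposite intervals, and all other $I_v$ are empty. As $0\notin S_d$, this is an $\eta$-system. Let $C$ be the polytope given by Proposition \ref{reduction}.

\begin{lem}\label{equiv}
If there is a $T$-tiling, then there is a $\gamma_1$-good set. If there is a $\gamma_2$-good set $X$, then there is a $T$-tiling, which can be taken periodic if $X$ is.
\end{lem}
\begin{proof}
For the first claim, apply Proposition \ref{reduction}(1) to $z(t)=Z(\pi(t))/M$, with $Z$ as in Lemma \ref{wang}.

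Let $X$ be $\gamma_2$-good, let $a\in X$ and $d\in A$, and take $z$ as in Proposition \ref{reduction}(2). By \eqref{four} and \eqref{avoid}, for every $v\in V$ with $\pi(v)=d$ the numbers $z(v)$ and $z(\iota(d))$ are within $4\eta$ of each other modulo $1$. If $z(\iota(d))$ were at distance at least $5\eta$ from $S_d/M+\Z$, then all these $z(v)$ would lie in one of our arcs. This would contradict \eqref{avoid} for the vector $v$ to which that arc was assigned. Since $|z|\leq\frac23$ and $S_d/M\subset[-\frac1{20},\frac1{20}]$, we obtain $\sigma_d(a)\in X$ and $s(a,d)\in S_d$ with
\begin{align*}
\bigl\|\sigma_d(a)-a-\bigl(\iota(d),s(a,d)/M\bigr)\bigr\|\leq5\eta.
\end{align*}

The point $\sigma_d(a)$ is within $\frac1{12}$ of $a+(\iota(d),0)$, and a ball of radius $\frac13$ contains at most one point of $X$. Hence $\sigma_d$ is uniquely defined, $\sigma_{-d}\sigma_d$ is the identity, and $\sigma_{d'}\sigma_d=\sigma_{d+d'}$ whenever $d,d',d+d'\in A$. So the maps $\sigma_d$ extend to an action $(\sigma_p)$ of $\Z^2$ on $X$. As $15\eta M<1$, the integers $s(a,d)$ are also unique, and they satisfy
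\begin{align*}
s(\sigma_d(a),-d)=-s(a,d),\qquad s(a,d+d')=s(a,d)+s(\sigma_d(a),d').
\end{align*}
Fix $a$. By these identities there is $Z:\Z^2\to\Z$ with $Z(p+d)-Z(p)=s(\sigma_p(a),d)$ for all $p\in\Z^2$ and $d\in A$. Lemma \ref{wang} now gives a $T$-tiling.

If $X$ is invariant under a lattice $\Lambda$, then by uniqueness the action and the functions $s(\cdot,d)$ descend to the finite set $X/\Lambda$. So the increments of $Z$ are periodic, and so is the tiling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmper}]
For (1), let $T$ be the Jeandel--Rao set and $m=n-1\geq108$. By Lemma \ref{equiv}, $\gamma(C)\leq\gamma_1$ and $\gp(C)\geq\gamma_2$, and the difference $\gamma_2-\gamma_1>0$ does not depend on $n$.

For (2), note that the rational polytope $C$ and the rational numbers $\gamma_1<\gamma_2$ can be computed from $T$. By Lemma \ref{equiv}, $\gamma(C)\leq\gamma_1$ if $T$ admits a tiling, and $\gamma(C)\geq\gamma_2$ if it does not. Computing $\gamma(C)$ with error $(\gamma_2-\gamma_1)/3$ would thus decide which is the case, contradicting Berger's theorem.
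\end{proof}

\end{document}
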